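\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\textbf{A short proof of the optimal estimates\\ for Fractional Fast Diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of V\'azquez and Volzone that the Barenblatt solution furnishes the best constant in the $L^1$--$L^\infty$ smoothing effect for $u_t+(-\Delta)^{\sigma/2}u^m=0$ in $\R^N$, with $0<\sigma<2$ and $(N-\sigma)_+/N<m\le1$. It rests on one inequality between fluxes, which follows from the Riesz rearrangement inequality, concavity and scaling. No extension problem, Steiner symmetrization or time discretization is needed. The same inequality gives the optimal Marcinkiewicz and extinction estimates. We also show that the general comparison principle invoked in the original proof fails for $m<1$.
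\end{abstract}

\section{Introduction}

A classical way to find the best constant in a parabolic estimate is to show that no solution puts more mass in a set of given volume than a suitable radial solution does. This comparison of concentrations is due to Bandle \cite{Ba} for linear equations. V\'azquez \cite{V82,V06} developed it for $u_t=\Delta u^m$, where the Barenblatt solution is the worst case among solutions of given mass. Here we consider the nonlocal problem
\begin{equation}\label{eq}
u_t+(-\Delta)^{\sigma/2}u^m=0\quad\text{in }\R^N\times(0,\infty),\qquad u(0)=u_0\ge0,
\end{equation}
with $N\ge1$, $0<\sigma<2$ and $0<m\le1$. For $m>m_c:=(N-\sigma)_+/N$, de Pablo, Quir\'os, Rodr\'{\i}guez and V\'azquez \cite{PQRV} proved that
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C\,\|u_0\|_1^{\sigma\beta}\,t^{-\alpha},\qquad
\beta=\frac1{N(m-1)+\sigma},\quad\alpha=N\beta .
\end{equation}
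V\'azquez and Volzone \cite[Theorem 4.1]{VV2} identified the best $C$ as the maximum of the Barenblatt profile of unit mass.

Their proof, the only one we know, applies a general comparison principle from \cite{VV1}. That principle is derived by discretizing time, lifting each elliptic step to a half-space by the Caffarelli--Silvestre extension, and applying Steiner symmetrization with its second order differentiation formula. Recent work on the equation \cite{BPQ} also takes its concentration comparison from \cite{VV1}. For \emph{linear} nonlocal equations, the extension has been replaced by the Riesz rearrangement inequality in the works of Ferone and Volzone \cite{FV}, Galiano \cite{Ga}, and Ferone, Piscitelli and Volzone \cite{FPV}.

\medskip

\noindent{\sc Main results.} We prove the theorem on the best constant in its whole range (Theorem \ref{main}) by showing that the excess of concentration
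\[
\sup_{r\ge0}\int_{B_r}\big(u^\#(t)-v(t)\big)\,dx
\]
over a Barenblatt solution $v$ does not increase in time. For this it is enough to compare the mass fluxes of $u$ and $v$ at a maximizing radius. The observation that makes the comparison work is that $|x|^\sigma v^{1-m}$ is nondecreasing in $|x|$, which matches the homogeneity of the kernel of $(-\Delta)^{\sigma/2}$. The complete proof occupies Sections \ref{sec.comp} and \ref{sec.opt}, and it uses no result of \cite{VV1,VV2}.

The later sections are complements. Section \ref{sec.marc} recovers the optimal Marcinkiewicz and extinction estimates of \cite{VV2}. Section \ref{sec.counter} shows that some condition on $v$ is necessary: the comparison with an arbitrary more concentrated radial solution, stated in \cite[Corollary 2.2]{VV2}, is false for $m<1$. Our argument therefore also closes a gap in the original proof. Section \ref{sec.ext} treats nonlinearities that are not powers.

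Several ideas are borrowed. The maximum principle for the mass function and the worst-case strategy come from \cite{Ba,V82,VV2}. The first step of Lemma \ref{flux} is a version of the first step in \cite{FV}, carried out with the heat kernel as in \cite[Lemma 7.17]{LL}. The monotonicity of $|x|^\sigma v^{1-m}$ is an instance of the homogeneity estimate of B\'enilan and Crandall \cite{BC}.

\section{Background on rearrangements and solutions}

\subsection{Mass concentration}

Let $B_r$ be the ball of radius $r$ centered at the origin, and let $f^\#$ be the spherical decreasing rearrangement of $f\ge0$. Monotonicity of a radial function always refers to the radius. For $f\in L^1(\R^N)$,
\begin{equation}\label{bath}
\int_{B_r}f^\#=\max_{|E|=|B_r|}\int_Ef .
\end{equation}
The maximum is attained at a \emph{top set} of $f$, that is, a set $E$ such that $f(x)\ge f(y)$ whenever $x\in E$ and $y\notin E$. For such a set we also have $\int_Ef^m=\int_{B_r}(f^\#)^m$.

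For radial functions, $f\prec g$ means that $\int_{B_r}f\le\int_{B_r}g$ for all $r$. If both are nonnegative and nonincreasing, this implies $\|f\|_p\le\|g\|_p$ for $1\le p\le\infty$. We use the Riesz inequality \cite[Theorem 3.7]{LL} in the form
\begin{equation}\label{riesz}
\int_EP*w\le\int_{B_r}P*w^\#\qquad\text{if }|E|=|B_r|,
\end{equation}
where $P\ge0$ is radial and nonincreasing, and $w\ge0$ has superlevel sets of finite measure.

\subsection{The operator}

Write $L=(-\Delta)^{\sigma/2}$, let $K(x)=c_{N,\sigma}|x|^{-N-\sigma}$ be its kernel, and put $X=L^1(\R^N)+L^\infty(\R^N)$. For $w\in X$, $Lw$ is the distribution $\zeta\mapsto\int wL\zeta$. The heat kernel $P_h(x)=h^{-N/\sigma}P_1(h^{-1/\sigma}x)$ of $L$ is a bounded, radial, nonincreasing probability density, and $P_1/K\to1$ at infinity \cite{BG}. Hence
\begin{equation}\label{kernel}
K_h:=P_h/h\le CK,\qquad K_h\to K\ \text{ pointwise as }h\to0 .
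\end{equation}
For $w\in X$ and a set $G$ of finite measure, put
\[
J_h(w,G)=\frac1h\int_G(w-P_h*w)=\int_G\int_{G^c}\big(w(x)-w(y)\big)K_h(x-y)\,dy\,dx .
\]
The two expressions agree because the integral over $G\times G$ vanishes by antisymmetry. If also $Lw\in X$, then
\begin{equation}\label{limit}
\int_GLw=\lim_{h\to0}J_h(w,G).
\end{equation}
Indeed, the identity $w-P_h*w=\int_0^hP_s*Lw\,ds$ holds for test functions, and hence for $w$, as one sees by convolving it with a test function. Moreover $\int_GP_s*Lw\to\int_GLw$ as $s\to0$, because $P_s*\chi_G$ is bounded by $1$ and tends to $\chi_G$ in $L^1$.

\subsection{Solutions}\label{sec.sol}

We need two facts from the basic theory.

\smallskip
\noindent(a) \cite[Theorems 2.1--2.4]{PQRV}. Let $0\le u_0\in L^1(\R^N)$, with $u_0$ also bounded if $m\le m_c$. Then \eqref{eq} has a unique strong solution $u\ge0$. It belongs to $C([0,\infty);L^1)$, and $u_t=-Lu^m\in L^\infty(\tau,\infty;L^1)$ for all $\tau>0$. Ordered data give ordered solutions, and $\|u(t)\|_1\le\|u_0\|_1$. In particular, $t\mapsto u(t)\in L^1$ is locally Lipschitz and almost everywhere differentiable on $(0,\infty)$.

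\smallskip
\noindent(b) \cite[Theorem 1.1]{V14}. For $m>m_c$ there is a Barenblatt solution $U(x,t)=t^{-\alpha}F(xt^{-\beta})$. Its profile $F$ is positive, bounded, continuous, radial and nonincreasing, with $\int F=1$. For each $\tau>0$, $U(x,\tau+t)$ is a solution as in (a). The Barenblatt solution of mass $M$ is $U_M(x,t)=MU(x,M^{m-1}t)$.

\section{Comparison with admissible radial solutions}\label{sec.comp}

\begin{definition}
A positive radial function $g\in L^1_{loc}(\R^N)$ is \emph{admissible} if $g$ is nonincreasing and $|x|^\sigma g^{1-m}$ is nondecreasing. A \emph{barrier} is a function $v\in C^1([0,T];L^1_{loc}(\R^N))$ such that, for every $t$, $v(t)$ is admissible and $v_t=-Lv^m\in X$.
\end{definition}

\begin{lemma}[Comparison of fluxes]\label{flux}
Let $0\le f\in L^1(\R^N)$, let $g$ be admissible, and assume $Lf^m,Lg^m\in X$. Suppose that $r\mapsto\int_{B_r}(f^\#-g)$ attains its maximum over $[0,\infty)$ at some $R>0$. If $E$ is a top set of $f$ with $|E|=|B_R|$, then
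\[
\int_ELf^m\ge\int_{B_R}Lg^m .
\]
\end{lemma}

\begin{proof}
Put $B=B_R$ and $\varphi=f^\#$. For radial nonincreasing $w$, the flux out of $B$ is
\[
J(w)=\int_B\int_{B^c}\big(w(x)-w(y)\big)K(x-y)\,dy\,dx\in[0,\infty].
\]

\noindent{\sc Step 1.} \emph{Symmetrization.} By \eqref{riesz}, $J_h(f^m,E)\ge J_h(\varphi^m,B)$. So \eqref{kernel}, \eqref{limit} and Fatou's lemma give
\[
\int_ELf^m\ge J(\varphi^m).
\]
It is enough to prove $J(\varphi^m)\ge J(g^m)$. For then $J(g^m)$ is finite, and it equals $\int_BLg^m$ by \eqref{kernel}, \eqref{limit} and dominated convergence.

\smallskip
\noindent{\sc Step 2.} \emph{The flux as a weighted integral.} The maximality of $R$ says that
\begin{equation}\label{annuli}
\int_{B\setminus B_r}(\varphi-g)\ge0\quad(0\le r<R),\qquad
\int_{B_r\setminus B}(g-\varphi)\ge0\quad(R<r\le\infty).
\end{equation}
Let $k=g(R)>0$. If $\varphi(r)<k$ for some $r<R$, then $\varphi<g$ on $B\setminus B_r$, contradicting \eqref{annuli}. Thus $\varphi\ge k$ in $B$, and likewise $\varphi\le k$ for $|x|>R$. For $w=\varphi^m$ or $w=g^m$ we may therefore split $w(x)-w(y)$ into two nonnegative terms and obtain
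\begin{equation}\label{split}
J(w)=\int_B(w-k^m)\,\kappa+\int_{B^c}(k^m-w)\,\kappa ,
\end{equation}
where $\kappa=K*\chi_{B^c}$ in $B$ and $\kappa=K*\chi_B$ in $B^c$. The radial weight $\kappa$ satisfies
\begin{equation}\label{weight}
\kappa\ \text{ is nondecreasing in }B,\qquad |x|^\sigma\kappa\ \text{ is nonincreasing in }B^c .
\end{equation}
The first property holds because $\Delta K=(N+\sigma)(\sigma+2)|x|^{-2}K>0$, so that $\kappa$ is subharmonic in $B$. The second is scaling: for $|x|>R$ and any unit vector $e$,
\[
|x|^\sigma\kappa(x)=\int_{|z|<R/|x|}K(e-z)\,dz .
\]
Let $\kappa_n=\min\{\kappa,n\}$ in $B$ and $\kappa_n=\min\{\kappa,n|x|^{-\sigma}\}$ in $B^c$. These weights are bounded and integrable, satisfy \eqref{weight}, and increase to $\kappa$.

\smallskip
\noindent{\sc Step 3.} \emph{Concavity.} The inequality $a^m-b^m\ge ma^{m-1}(a-b)$ gives
\begin{align*}
\int_B(\varphi^m-g^m)\,\kappa_n&\ge m\int_B(\varphi-g)\,\frac{\kappa_n}{\varphi^{1-m}},\\
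\int_{B^c}(g^m-\varphi^m)\,\kappa_n&\ge m\int_{B^c}(g-\varphi)\,\frac{|x|^\sigma\kappa_n}{|x|^\sigma g^{1-m}} .
\end{align*}
The first quotient is bounded and nondecreasing in $B$. The second is bounded and nonincreasing in $B^c$, because $g$ is admissible. All the integrals converge absolutely, since $\varphi\in L^1$, $g\in L^1(B)$ and $g^m\kappa_n\in L^1$. The superlevel sets of the two quotients are annuli as in \eqref{annuli}, so both right-hand sides are nonnegative by the layer cake formula.

Adding the two lines, we see that the right-hand side of \eqref{split}, with $\kappa_n$ in place of $\kappa$, is at least as large for $\varphi^m$ as for $g^m$. Monotone convergence gives $J(\varphi^m)\ge J(g^m)$.
\end{proof}

\begin{theorem}\label{comp}
Let $u$ be a strong solution of \eqref{eq}, and let $v$ be a barrier with $\|u_0\|_1<\int v(t)\le\infty$ for all $t\in[0,T]$. Then
\[
D(t)=\sup_{r\ge0}\int_{B_r}\big(u^\#(t)-v(t)\big)
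\]
is nonincreasing on $[0,T]$.
\end{theorem}

\begin{proof}
By compactness of $[0,T]$ there is $R_0$ such that $\int_{B_{R_0}}v(t)>\|u_0\|_1$ for all $t$. So the supremum is always attained in $[0,R_0]$, and by \eqref{bath}
\[
|D(t)-D(s)|\le\|u(t)-u(s)\|_1+\|v(t)-v(s)\|_{L^1(B_{R_0})}.
\]
Hence $D$ is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$. At almost every $t$, both $D$ and $u$ are differentiable and $u_t=-Lu^m$. Fix such a $t$, a maximizing radius $R$, and a top set $E$ of $u(t)$ with $|E|=|B_R|$. The function $s\mapsto\int_Eu(s)-\int_{B_R}v(s)$ lies below $D$ and touches it at $s=t$. Therefore
\[
D'(t)=-\int_ELu^m(t)+\int_{B_R}Lv^m(t)\le0,
\]
by Lemma \ref{flux} if $R>0$, and trivially if $R=0$.
\end{proof}

\section{Best constants for integrable data}\label{sec.opt}

The following statement contains Theorems 4.1 and 4.2 of \cite{VV2}.

\begin{theorem}\label{main}
Let $m_c<m\le1$, and let $u$ solve \eqref{eq} with $0<\|u_0\|_1<\infty$. Then $u^\#(t)\prec U_{\|u_0\|_1}(t)$ for all $t>0$, and the best constant in \eqref{smooth} is
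\[
C=F(0).
\]
For $m=\sigma=1$ it equals $\Gamma((N+1)/2)\,\pi^{-(N+1)/2}$. More generally, for $1<p\le\infty$ and $\theta=1-1/p$,
\begin{equation}\label{Lp}
\|u(t)\|_p\le\|F\|_p\,\|u_0\|_1^{1-\theta+\sigma\beta\theta}\,t^{-\alpha\theta},
\end{equation}
and the constant $\|F\|_p$ is optimal.
\end{theorem}

\begin{proof}
{\sc Step 1.} \emph{$U_M(\tau+t)$ is a barrier for all $M,\tau>0$.} By scaling we may take $M=1$. For $\lambda\ge1$, the solution $\lambda U(x,\tau+\lambda^{m-1}t)$ starts above $U(x,\tau+t)$, so it stays above. Take $t=1$ and let $\tau\to0$. Since $1+(1-m)\alpha=\sigma\beta$, we get
\begin{equation}\label{adm}
\mu^\sigma F(\mu x)^{1-m}\ge F(x)^{1-m},\qquad\mu=\lambda^{(1-m)\beta}.
\end{equation}
If $m<1$, then $\mu\ge1$ is arbitrary, so $F$ and all the $U(t)$ are admissible. If $m=1$, admissibility is automatic.

By (a), $U$ is differentiable in $L^1$ and satisfies the equation at some time. By self-similarity the same is true at all times, and $U_t=-t^{-\alpha-1}(LF^m)(xt^{-\beta})$ is continuous in $t>0$ with values in $L^1$.

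\smallskip
\noindent{\sc Step 2.} \emph{Comparison.} Take $M>\|u_0\|_1$ and apply Theorem \ref{comp} with $v(t)=U_M(\tau+t)$. Choose $\rho$ with $\int_{B_\rho}U_M(1)\ge\|u_0\|_1$. Then $v(0)$ has mass at least $\|u_0\|_1$ in $B_{\rho\tau^\beta}$, so for all $r$ and $t$
\[
\int_{B_r}\big(u^\#(t)-U_M(\tau+t)\big)\le D(0)\le\int_{B_{\rho\tau^\beta}}u_0^\# .
\]
Letting $\tau\to0$ and then $M\downarrow\|u_0\|_1$, we obtain $u^\#(t)\prec U_{\|u_0\|_1}(t)$. This gives \eqref{Lp}, whose right-hand side is the $L^p$ norm of $U_{\|u_0\|_1}(t)$. The case $p=\infty$ is \eqref{smooth} with $C=F(0)$.

The solutions $U(\tau+t)$, with $\tau\to0$, show that the constants cannot be lowered. For $m=\sigma=1$, $F$ is the Poisson kernel $\Gamma((N+1)/2)\,(\pi(1+|x|^2))^{-(N+1)/2}$.
\end{proof}

\section{Data in Marcinkiewicz spaces. Extinction}\label{sec.marc}

Let $0<m<1$, $p>1$, $\gamma=N/p$ and $\widetilde p=N(1-m)/\sigma$. We normalize the norm of the Marcinkiewicz space $\mathcal M_p$ so that $|x|^{-\gamma}$ has norm one:
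\[
[f]_p=\min\{M:f^\#\prec M|x|^{-\gamma}\}=\frac{p-1}{p\,|B_1|^{1/p}}\ \sup_E\,|E|^{\frac1p-1}\int_E|f| .
\]
For $0\le u_0\in\mathcal M_p$ we use the \emph{minimal solution} of Bonforte and V\'azquez \cite[Theorems 3.1 and 3.2]{BV}. It is the limit of the strong solutions $u_n$ whose bounded integrable data $u_{0,n}$ increase to $u_0$. It does not depend on the approximation, preserves the order of the data, and is a distributional solution in $C([0,\infty);L^1_{loc})$. The next two results are Theorems 5.5 and 6.1 of \cite{VV2} in this normalization, with the same extremal solutions.

\begin{theorem}
Let $p>\max\{1,\widetilde p\}$, $\beta_p=1/(\sigma-(1-m)\gamma)$ and $\alpha_p=\gamma\beta_p$. The minimal solution with datum $|x|^{-\gamma}$ has the form $V=t^{-\alpha_p}H(xt^{-\beta_p})$ with $H$ bounded. Every minimal solution with datum in $\mathcal M_p$ satisfies
\[
\|u(t)\|_\infty\le\|H\|_\infty\,[u_0]_p^{\sigma\beta_p}\,t^{-\alpha_p},
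\]
with equality for $V$.
\end{theorem}

\begin{proof}
Self-similarity follows from uniqueness and scaling. The profile $H$ is radial and nonincreasing, since the flow preserves these properties by the reflection principle of \cite{V14}. The inequality $\lambda V(x,\lambda^{m-1}t)\ge V(x,t)$ for $\lambda\ge1$ shows, as in \eqref{adm}, that $H$ is admissible. Thus $H$ is locally Lipschitz for $r>0$, with $0\le-rH'\le\sigma H/(1-m)$. It follows that $V\in C^1((0,\infty);L^1_{loc})$ and
\[
LH^m=\alpha_pH+\beta_p\,rH'\in X .
\]
Also $\int H=\infty$, since otherwise $\int V(t)\to0$ as $t\to0$.

Let $M=[u_0]_p>0$, and apply Theorem \ref{comp} to $u_n$ and the barrier $MV(\tau+M^{m-1}t)$. Its initial value tends to $M|x|^{-\gamma}$ in $L^1_{loc}$ as $\tau\to0$. So the radii maximizing $D(0)$ stay bounded, and $D(0)\to0$. Letting $\tau\to0$ and then $n\to\infty$, we find $u^\#(t)\prec MV(M^{m-1}t)$, which gives the estimate.

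It remains to bound $H$. By \eqref{limit} and Fatou's lemma, keeping only $x\in B_{R/2}$ in the flux,
\begin{equation}\label{dyadic}
0\le cR^{N-\sigma}\big(H^m(R/2)-H^m(R)\big)\le\int_{B_R}LH^m\le\alpha_p\int_{B_R}H .
\end{equation}
In particular $\int_{B_R}V(t)$ is nonincreasing in $t$, so $H\prec|x|^{-\gamma}$ and $H=O(r^{-\gamma})$. Suppose that $H=O(r^{-q})$ near $0$, with $0<q\le\gamma$. Then \eqref{dyadic} gives $H^m(R/2)-H^m(R)=O(R^{\sigma-q})$. Summing over dyadic radii, we find that $H$ is bounded if $q<\sigma$, and otherwise that $H=O(r^{-q'})$ for every $q'>(q-\sigma)/m$. Since $(q-\sigma)/m\le q-1/(m\beta_p)$, the first case is reached after finitely many steps.
\end{proof}

\begin{theorem}
Let $0<m<m_c$ and $p=\widetilde p$, so that $\gamma=\sigma/(1-m)<N$. A minimal solution with datum in $\mathcal M_p$ vanishes for
\[
t\ge T:=\frac{[u_0]_p^{1-m}}{(1-m)\Lambda},\qquad
\Lambda=2^\sigma\,\frac{\Gamma((N-m\gamma)/2)\,\Gamma(\gamma/2)}{\Gamma((N-\gamma)/2)\,\Gamma(m\gamma/2)},
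\]
and this bound is optimal. For $t<T$ we have
\[
u^\#(t)\prec W(t):=\big((1-m)\Lambda(T-t)\big)^{1/(1-m)}|x|^{-\gamma}.
\]
\end{theorem}

\begin{proof}
The Fourier transform of powers gives $L|x|^{-m\gamma}=\Lambda|x|^{-\gamma}$, so $W$ solves the equation. Since $|x|^\sigma W^{1-m}$ does not depend on $x$, $W$ is a barrier on $[0,T']$ for each $T'<T$. It has infinite mass, and $u_{0,n}^\#\prec W(0)$. Theorem \ref{comp} gives $u_n^\#(t)\prec W(t)$, whence $u_n(t)=0$ for $t\ge T$. Both conclusions pass to the limit $n\to\infty$.

By uniqueness, the minimal solution with datum $W(0)$ is invariant under rotations and under $u\mapsto\mu^\gamma u(\mu x,t)$. So it has the form $c(t)|x|^{-\gamma}$ with $c'=-\Lambda c^m$. It thus equals $W$ and vanishes exactly at time $T$.
\end{proof}

\section{A counterexample to unrestricted comparison}\label{sec.counter}

Corollary 2.2 of \cite{VV2}, and its generalization, Theorem 3.2 there, assert that for concave nonlinearities $u_0^\#\prec v_0$ implies $u^\#(t)\prec v(t)$ for \emph{every} radial nonincreasing $v_0\in L^1$. This cannot hold. Spreading out mass far from the origin increases $\int u^m$, and with it the flux back towards the origin.

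\begin{proposition}
Let $0<m<1$. There are bounded, compactly supported, radial nonincreasing data $u_0\prec v_0$ whose solutions violate $u^\#(t)\prec v(t)$ for all small $t>0$.
\end{proposition}

\begin{proof}
For small $\varepsilon>0$ choose $1<a<2<b$ with $|B_2\setminus B_a|=|B_b\setminus B_2|=\varepsilon$. Then
\[
u_0=\chi_{B_a}+\chi_{B_b}\ \prec\ v_0=2\chi_{B_2}.
\]
Fix a nonzero radial nonincreasing $\zeta\in C_c^\infty(B_1)$. Outside $B_1$, the function $\omega=-L\zeta=K*\zeta$ is radial, positive and continuous. Put $I(t)=\int(u(t)-v(t))\zeta$. Then $I(0)=0$ and $I'(t)=-\int(u^m-v^m)L\zeta$. This derivative is continuous up to $t=0$, because $u^m,v^m\in C([0,\infty);L^{1/m})$ and $L\zeta\in L^1\cap L^\infty$. As $\varepsilon\to0$,
\[
I'(0)=\int_{B_b\setminus B_2}\omega-(2^m-1)\int_{B_2\setminus B_a}\omega
=\varepsilon\,\big((2-2^m)\,\omega(2)+o(1)\big).
\]
Fix $\varepsilon$ so that $I'(0)>0$. Then $I(t)>0$ for small $t>0$. On the other hand, $u^\#(t)\prec v(t)$ would give $I(t)\le0$, by \eqref{bath} and the layer cake formula for $\zeta$.
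\end{proof}

\section{Extensions and open problems}\label{sec.ext}

\noindent$\bullet$ {\bf Other nonlinearities.} Consider $u_t+LA(u)=0$ with $A(0)=0$ and $A'(s)\ge as^{m-1}$. After multiplying time by $a/m$, we may assume that $A(s)-s^m$ is nondecreasing. Then $J_h(A(f),E)\ge J_h(f^m,E)$ for every top set $E$. So Lemma \ref{flux} holds with $LA(f)$ in place of $Lf^m$ whenever $A(f),LA(f)\in X$, and Theorem \ref{comp} holds for strong solutions with the same barriers.

The inequality $D(t)\le D(0)$ also holds for mild solutions. For bounded data these are $L^1$ limits of the scheme $u_j+\delta LA(u_j)=u_{j-1}$, with $u_j\ge0$ bounded and $\|u_j\|_1\le\|u_0\|_1$. Let $D_j$ be the excess of concentration of $u_j$ over $v(j\delta)$. The lemma, applied at a maximizing radius, gives
\[
D_j\le D_{j-1}+\big\|v(j\delta)-v((j-1)\delta)-\delta v_t(j\delta)\big\|_{L^1(B_{R_0})}=D_{j-1}+o(\delta)
\]
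uniformly in $j$. We sum over $j$, let $\delta\to0$, and reach general integrable data by $L^1$ contraction. Thus the upper bounds above hold with $t$ replaced by $at/m$. In particular, \eqref{smooth} holds with $C=(m/a)^\alpha F(0)$, which is \cite[Corollary 4.3]{VV2}.

\medskip

\noindent$\bullet$ {\bf Open problems.} The example of Section \ref{sec.counter} does not decide whether comparison holds for \eqref{eq} in the special case $v_0=u_0^\#$. The best constant for $m>1$, asked for in \cite{VV2}, is not reached by our method either, since Step 3 of Lemma \ref{flux} uses concavity.

\end{document}
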